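\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Generic cubic tangencies for H\'enon maps: a direct proof]{A direct construction of generic cubic homoclinic tangencies for H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Kiriki and Soma that the H\'enon family $\varphi_{a,b}$ has generically unfolding cubic homoclinic tangencies at parameters with $b>0$ accumulating on $(-2,0)$.
The tangencies are obtained as non-degenerate solutions of five equations, close to an explicit approximate solution.
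The proof also gives their types and the asymptotic values of $b$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A two-parameter family of plane diffeomorphisms which generically unfolds a cubic homoclinic tangency of a dissipative saddle can display dynamics modelled on cubic polynomials \cite{KS1}.
It is easy to build such families by perturbation.
Finding the tangency inside a prescribed family is a different problem, since only the two given parameters may be moved.

The family studied here is that of H\'enon \cite{He}, written in the form
$$
\varphi_{a,b}(x,y)=(y,\,a-bx+y^2).
$$
For $(a,b)$ near $(-2,0)$ with $b\neq0$, this diffeomorphism has a saddle fixed point
$$
p^+_{a,b}=(y^+,y^+),\qquad y^+=\tfrac12\Bigl(1+b+\sqrt{(1+b)^2-4a}\Bigr),
$$
close to $(2,2)$.
We prove the following theorem, whose terms are recalled in Section \ref{S_def}.

\begin{mtheorem}\label{main}
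For every sufficiently large integer $n$, there is a parameter $(a_n,b_n)$ with $b_n>0$ at which $\varphi_{a_n,b_n}$ has a cubic homoclinic tangency of type I, associated with $p^+_{a_n,b_n}$ and unfolding generically with respect to $\{\varphi_{a,b}\}$.
As $n\to\infty$,
$$
(a_n,b_n)\to(-2,0)\quad\text{and}\quad 4^nb_n\to\frac{\pi^2}{2\sqrt2}.
$$
The same statement holds with type II in place of type I.
\end{mtheorem}

The existence of such parameters arbitrarily near $(-2,0)$ is the main theorem of Kiriki and Soma \cite{KS2}, who deduce from it that the family has persistent antimonotonic tangencies and cubic polynomial-like strange attractors.
Cubic tangencies at other parameters had been observed numerically \cite{Ca,SDM}.

The proof in \cite{KS2} is the only earlier one that we know.
It first builds a cycle of two quadratic heteroclinic tangencies between the two fixed points, using the Inclination Lemma, the Accompanying Lemma of \cite{KS1} and a curve of tangencies as in \cite{KLS}.
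It then passes to normal form coordinates at the second fixed point and applies the rescaling of Gonchenko, Turaev and Shilnikov \cite[Lemma 5]{GTS}.
Finally it transports the generic condition back through these changes of coordinates.

None of these steps is needed below.
We write down a pseudo-orbit of $y\mapsto y^2-2$ which visits the critical point twice, and correct it to an orbit of cubic tangency.
A single $5\times5$ Jacobian matrix shows that the tangency exists, that it is exactly cubic, that it unfolds generically and that $b_n>0$.
Apart from the stable manifold theorem, the tools are the contraction principle, the implicit function theorem and Cauchy's estimates.

Several ideas are borrowed.
That two folds combine into a cubic tangency, on a scale given by a cube root, is the mechanism of \cite{GTS}.
That the two folds of the H\'enon map coming from $x=\pm\sqrt2$ move at different speeds in $b$ is the key observation of \cite{KS2}.
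Solving a boundary value problem for orbits and then closing the remaining jumps goes back to Shilnikov \cite{Sh} and Lin \cite{Li}; see Beyn and H\"uls \cite{BH} for its use near tangencies of maps.
Sterling and Meiss \cite{SM} find H\'enon orbits by a contraction in $\ell^\infty$, and Wilczak and Zgliczy\'nski \cite{WZ} treat the generic unfolding of a quadratic tangency as a transversality condition.
What is added here is the system \eqref{E}, which stays non-degenerate at $b=0$, and its explicit approximate solution.

Section \ref{S_def} fixes the definitions.
Section \ref{S_crit} contains two lemmas of calculus.
They are applied to the H\'enon family in Section \ref{S_Henon}, which begins with an outline of the argument.

\section{Cubic tangencies and their unfoldings}\label{S_def}

We use the definitions of \cite{KS2}.
Letters in subscripts denote partial derivatives when they are names of variables.

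Let $\{\psi_{a,b}\}$ be a smooth family of plane diffeomorphisms with a continuation $p_{a,b}$ of saddle fixed points, and let $r$ be a homoclinic point of $p=p_{a^*,b^*}$.
Consider the continuations of short arcs of $W^s(p)$ and $W^u(p)$ through $r$.
Suppose that, in local coordinates depending smoothly on $(a,b)$, the stable arc lies in the horizontal axis and the unstable arc is the graph of a function $t\mapsto g(t,a,b)$.
Let $t^*$ be the abscissa of $r$.

\begin{definition}
The point $r$ is a \emph{cubic tangency} which \emph{unfolds generically} with respect to $\{\psi_{a,b}\}$ if, at $(t^*,a^*,b^*)$,
\begin{equation}\label{cubic}
g=g_t=g_{tt}=0,\qquad g_{ttt}\neq0,\qquad g_ag_{tb}-g_bg_{ta}\neq0.
\end{equation}
Let $\alpha$ be the arc of $W^u(p)$ from $p$ to $r$.
The tangency has \emph{type I} if $\alpha$ leaves $p$ and reaches $r$ on the same side of $W^s(p)$, and \emph{type II} if not.
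\end{definition}

At a point where $g_t=g_{tt}=0$,
$$
\det\frac{\partial(g,g_t,g_{tt})}{\partial(t,a,b)}=g_{ttt}\,(g_ag_{tb}-g_bg_{ta}).
$$
So \eqref{cubic} says precisely that $(t^*,a^*,b^*)$ is a \emph{non-degenerate zero} of $(g,g_t,g_{tt})$, that is, a zero at which the differential is invertible.

\section{Five equations for a cubic tangency}\label{S_crit}

\subsection{The equations}

Let $F,G$ be functions of $(s,t,a,b)$ and $\beta$ a function of $b$, related by
\begin{equation}\label{sym}
G_s=\beta^3F_t.
\end{equation}
With one more variable $\kappa$, define a map $E=(E_1,\dots,E_5)$ of $z=(s,\kappa,t,a,b)$ by
\begin{equation}\label{E}
\begin{aligned}
E_1&=F, & E_2&=\kappa F_s+\beta F_t,\\
E_3&=G, & E_4&=G_t+\beta^2\kappa F_t,\\
E_5&=G_{tt}+\kappa^3F_{ss}+3\beta\kappa^2F_{st}+3\beta^2\kappa F_{tt}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l_crit}
Let $z^*=(s^*,\kappa^*,t^*,a^*,b^*)$ be a non-degenerate zero of $E$, near which $F,G,\beta$ are smooth and $\beta F_t\neq0$.
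Then the set $\{F=0\}$ is locally a graph $s=S(t,a,b)$, and the function
$$
g(t,a,b)=G(S(t,a,b),t,a,b)
$$
satisfies \eqref{cubic} at $(t^*,a^*,b^*)$.
Moreover, at this point $\beta S_t=\kappa^*$ and
\begin{equation}\label{third}
\beta^2F_t\,g_{ttt}=\kappa\bigl(\kappa^2F_{ss}+2\beta\kappa F_{st}+\beta^2F_{tt}\bigr)\partial_\kappa E_5+\beta F_t\bigl(\kappa\,\partial_sE_5+\beta\,\partial_tE_5\bigr),
\end{equation}
where the right hand side is evaluated at $z^*$.
\end{lemma}

\begin{proof}
Since $E_2(z^*)=0$ and $\beta F_t\neq0$, we have $F_s\neq0$, and the implicit function theorem gives $S$.
Differentiate the identity $F(S,t,a,b)=0$ twice in $t$.
The first derivative gives $F_t=-F_sS_t$, and then the second gives
\begin{equation}\label{Stt}
F_tS_{tt}=-S_tF_sS_{tt}=S_t\bigl(F_{ss}S_t^2+2F_{st}S_t+F_{tt}\bigr).
\end{equation}
By \eqref{sym}, $G_{ss}=\beta^3F_{st}$ and $G_{st}=\beta^3F_{tt}$. Therefore
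\begin{align*}
g_t&=G_t+\beta^3F_tS_t,\\
g_{tt}&=G_{tt}+\beta^3\bigl(F_{st}S_t^2+2F_{tt}S_t+F_tS_{tt}\bigr)\\
&=G_{tt}+\beta^3\bigl(F_{ss}S_t^3+3F_{st}S_t^2+3F_{tt}S_t\bigr).
\end{align*}
In terms of the immersion $\Psi(t,a,b)=(S,\beta S_t,t,a,b)$, these formulas read
\begin{equation}\label{EPsi}
E\circ\Psi=(0,0,g,g_t,g_{tt}).
\end{equation}
As $F_s\neq0$, the equation $E_2=0$ determines $\kappa$, so $\Psi(t^*,a^*,b^*)=z^*$.
Since $DE(z^*)$ is invertible, the differential of $E\circ\Psi$ is injective at this point.
Hence $(g,g_t,g_{tt})$ has a non-degenerate zero there, which is \eqref{cubic}.

Finally, \eqref{EPsi} gives $g_{ttt}=\beta S_{tt}\,\partial_\kappa E_5+S_t\,\partial_sE_5+\partial_tE_5$.
Multiplying by $\beta^2F_t$ and using \eqref{Stt}, we obtain \eqref{third}.
\end{proof}

\subsection{Correction of approximate zeros}

The next lemma is the usual quantitative form of the inverse function theorem.

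\begin{lemma}\label{l_Newton}
Let $E^n$ be maps from a fixed ball about $z_0\in\mathbb{R}^5$ to $\mathbb{R}^5$ with uniformly bounded $C^2$ norms.
Suppose that $\varepsilon_n=|E^n(z_0)|\to0$ and $\liminf|\det DE^n(z_0)|>0$.
Then, for all large $n$, $E^n$ has a non-degenerate zero $z_n=z_0+O(\varepsilon_n)$.
\end{lemma}

\begin{proof}
For large $n$, the matrices $A_n=DE^n(z_0)$ satisfy $\|A_n^{-1}\|\le M$ with $M$ independent of $n$.
The map $N(z)=z-A_n^{-1}E^n(z)$ moves $z_0$ by at most $M\varepsilon_n$.
On the ball $|z-z_0|\le2M\varepsilon_n$ we have $\|DN\|=O(\varepsilon_n)\le1/2$, so $N$ is a contraction of this ball into itself.
Its fixed point $z_n$ is a zero of $E^n$, and $DE^n(z_n)=A_n(I-DN(z_n))$ is invertible.
\end{proof}

\section{Construction of the tangencies in the H\'enon family}\label{S_Henon}

\subsection{Outline}

A sequence of points $(y_{k-1},y_k)$ is an orbit of $\varphi_{a,b}$ if and only if
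\begin{equation}\label{rec}
y_{k+1}+by_{k-1}=a+y_k^2
\end{equation}
for all $k$.
We prescribe small values $y_0=s$ and $y_n=t$, and solve \eqref{rec} for all $k\neq0,n$.
The two remaining equations are $F=0$ and $G=0$.
Since $\varphi_{a,b}$ has constant Jacobian $b$, they satisfy \eqref{sym} with $\beta^3=b^n$.
Lemma \ref{l_Newton} then provides a zero of $E$, and Lemma \ref{l_crit} turns it into the tangency.
Its type is found by following a few signs along the orbit.

\subsection{Orbits with two jumps}

Fix $j\in\{3,5\}$. This choice affects only the type.
For $n\ge7$, put
$$
c_k=\begin{cases}
2\cos(2^{k-1}j\pi)&(k\le0),\\
-2\cos(2^{-n}\pi)&(k=1),\\
2\cos(2^{k-n-1}\pi)&(k\ge2).
\end{cases}
$$
Then $c_{k+1}=c_k^2-2$ for $k\neq0$, and
$$
c_0=c_n=0,\quad c_{-1}=-\sqrt2,\quad c_{n-1}=\sqrt2,\quad c_{n+1}=-2,\quad c_k=2\ \ (k\ge n+2).
$$
For $k\neq0,n$ we have $|c_k|\ge2\cos(3\pi/8)>3/4$.
The negative terms are $c_{-1}$, $c_1$, $c_{n+1}$ and, if $j=5$, also $c_{-2}$.
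The error at $k=0$ is
$$
\varepsilon_n=c_1+2=\pi^24^{-n}(1+o(1)).
$$

Let $P\subset\mathbb{C}^4$ be the open polydisc of radius $1/100$ centered at $\omega=(0,0,-2,0)$, with coordinates $(s,t,a,b)$, and let $P_{\mathbb{R}}=P\cap\mathbb{R}^4$.

\begin{lemma}\label{l_seq}
There are holomorphic functions $y_k$ $(k\in\mathbb{Z})$ on $P$, real on $P_{\mathbb{R}}$, with the following properties.
\begin{enumerate}[\rm (i)]
\item $y_0=s$, $y_n=t$, and \eqref{rec} holds for $k\neq0,n$.
\item $|y_k-c_k|\le1/10$ and $y_k(\omega)=c_k$.
\item $y_k$ is independent of $t$ for $k\le0$, and of $s$ for $k\ge n$.
On $\{b=0\}$, $y_1$ is independent of $s$ and $y_{n+1}$ is independent of $t$.
\item $y_k-y^+\to0$ uniformly on $P_{\mathbb{R}}$ as $|k|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y_k=c_k+\xi_k$.
Condition (i) says that $\xi$ is a fixed point of the map $T$ given by $(T\xi)_0=s$, $(T\xi)_n=t$ and
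$$
(T\xi)_k=\frac{\xi_{k+1}+b(c_{k-1}+\xi_{k-1})-(a+2)-\xi_k^2}{2c_k}\qquad(k\neq0,n).
$$
On the ball $\|\xi\|\le0.1$ of complex $\ell^\infty(\mathbb{Z})$, we have
$$
\|T\xi\|\le\tfrac23(0.1+0.021+0.01+0.01)<0.1,\qquad\operatorname{Lip}T\le\tfrac23(1+0.01+0.2)<1.
$$
So the iterates $T^m(0)$ converge to a fixed point, uniformly on $P$.
Their components are real polynomials in $(s,t,a,b)$ which vanish at $\omega$ and, by induction on $m$, have the independence properties in (iii).
This proves everything except (iv).

Subtracting the fixed point equation from \eqref{rec} gives
$$
(y_k+y^+)(y_k-y^+)=(y_{k+1}-y^+)+b(y_{k-1}-y^+).
$$
For large $|k|$ we have $y_k+y^+\ge3$ on $P_{\mathbb{R}}$, so the bounded sequence $\rho_k=\sup_{P_{\mathbb{R}}}|y_k-y^+|$ satisfies $3\rho_k\le\rho_{k+1}+\rho_{k-1}$.
Thus $L=\limsup_{|k|\to\infty}\rho_k$ satisfies $3L\le2L$, and $L=0$.
\end{proof}

Write $u(s)=y_{-1}$ and $w(t)=y_{n+1}$, suppressing $(a,b)$.
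For real parameters with $b\neq0$, Lemma \ref{l_seq} gives arcs
\begin{equation}\label{arcs}
\{(u(s),s)\}\subset W^u(p^+_{a,b}),\qquad\{(t,w(t))\}\subset W^s(p^+_{a,b}),
\end{equation}
which depend analytically on $(a,b)$.
Because the convergence in (iv) is uniform, a fixed backward (resp.\ forward) iterate carries them into the local unstable (resp.\ stable) manifold.

The jumps at the times $0$ and $n$ are
$$
F=a+s^2-by_{-1}-y_1,\qquad G=a+t^2-by_{n-1}-y_{n+1}.
$$
Where $F=0$, equation \eqref{rec} holds for $k=0$ too, and hence
\begin{equation}\label{split}
\varphi_{a,b}^{n+1}(u(s),s)=(t,\,w(t)+G).
\end{equation}

\begin{lemma}\label{l_FG}
The functions $F$ and $G$ have the following properties.
\begin{enumerate}[\rm (i)]
\item On $\{b=0\}$, $F_s=2s$ and $G_t=2t$.
\item $F(\omega)=-\varepsilon_n$, $G(\omega)=0$ and, as $n\to\infty$,
$$
dF(\omega)\to\tfrac23\,da+\bigl(\sqrt2-\tfrac1{12}\bigr)db,\qquad dG(\omega)=\tfrac23\,da-\bigl(\sqrt2+\tfrac1{12}\bigr)db.
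$$
\item On $P_{\mathbb{R}}$, $G_s=b^nF_t$ and $F_t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the values at $\omega$ follow from Lemma \ref{l_seq}.
Differentiating \eqref{rec} at $\omega$ gives $2c_k\,dy_k=dy_{k+1}+c_{k-1}\,db-da$ for $k\neq0,n$.
The $dy_k$ are bounded by Cauchy's estimates, so iteration of this formula yields
\begin{align}
dy_1&=\sum_{k=1}^{n-1}\frac{c_{k-1}\,db-da}{(2c_1)\cdots(2c_k)}+\frac{dt}{(2c_1)\cdots(2c_{n-1})},\label{dy1}\\
dy_{n+1}&=\sum_{k=1}^{\infty}\frac{c_{n+k-1}\,db-da}{-4^k}=\tfrac13\,da+\tfrac1{12}\,db.\notag
\end{align}
As $n\to\infty$, the sequence $(c_0,c_1,c_2,\dots)$ tends termwise to $(0,-2,2,2,\dots)=(c_n,c_{n+1},c_{n+2},\dots)$.
Since $|2c_i|>3/2$ in the denominators, dominated convergence shows that $dy_1\to\frac13\,da+\frac1{12}\,db$.
Now (ii) follows from
$$
dF=da+\sqrt2\,db-dy_1,\qquad dG=da-\sqrt2\,db-dy_{n+1}\qquad\text{at }\omega.
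$$

For (iii), consider the identity
$$
\varphi_{a,b}^{n-1}(s,y_1)=(y_{n-1},t).
$$
Taking Jacobian determinants in $(s,t)$ gives $b^{n-1}\partial_ty_1=\partial_sy_{n-1}$.
Since $F_t=-\partial_ty_1$ and $G_s=-b\,\partial_sy_{n-1}$, we get $G_s=b^nF_t$.
Differentiating the second component of the same identity in $t$ shows that $\partial_ty_1$ never vanishes.
By \eqref{dy1} it is negative at $\omega$, so it is negative on the connected set $P_{\mathbb{R}}$.
\end{proof}

\subsection{Existence and generic unfolding}

From now on all variables are real.

\begin{proof}[Proof of Theorem \ref{main}, except for the types]
Let $\beta=(\sqrt[3]{b}\,)^n$, with the real cube root.
Then \eqref{sym} holds by Lemma \ref{l_FG}\,(iii).
Define $E=E^n$ by \eqref{E} on the ball of radius $1/200$ about
$$
z_0=(s,\kappa,t,a,b)=(0,-1,0,-2,0).
$$
The functions $F,G$ are bounded on $P$ independently of $n$.
By Cauchy's estimates, so are their derivatives of order at most four on this ball.
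The $C^2$ norm of $\beta$ on $|b|\le1/200$ is also bounded for $n\ge7$.
Hence the maps $E^n$ have uniformly bounded $C^2$ norms.

On $\{b=0\}$ we have $\beta=0$, and Lemma \ref{l_FG}\,(i) gives
$$
E_2=2\kappa s,\qquad E_4=2t,\qquad E_5=2+2\kappa^3.
$$
Together with Lemma \ref{l_FG}\,(ii), this shows that $E^n(z_0)=(-\varepsilon_n,0,0,0,0)$ and
$$
DE^n(z_0)=\begin{pmatrix}
0&0&0&2/3&\sqrt2-1/12\\
-2&0&0&0&*\\
0&0&0&2/3&-\sqrt2-1/12\\
0&0&2&0&*\\
0&6&0&0&*
\end{pmatrix}+o(1),
$$
where the entries $*$ are bounded.
Thus $|\det DE^n(z_0)|\to32\sqrt2$.
By Lemma \ref{l_Newton}, for all large $n$ the map $E^n$ has a non-degenerate zero
$$
z_n=(s_n,\kappa_n,t_n,a_n,b_n)=z_0+O(\varepsilon_n).
$$
In particular, $(a_n,b_n)\to(-2,0)$.
Taylor's formula for $E_1-E_3$ at $z_0$ gives
$$
0=(E_1-E_3)(z_n)=-\varepsilon_n+2\sqrt2\,b_n+o(\varepsilon_n).
$$
So $b_n>0$ for large $n$, and $4^nb_n\to\pi^2/(2\sqrt2)$.

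Near $z_n$, therefore, $\beta$ is smooth and $\beta F_t>0$, and Lemma \ref{l_crit} provides the functions $S$ and $g$.
By \eqref{arcs} and \eqref{split}, for $(t,a,b)$ near $(t_n,a_n,b_n)$,
$$
(t,w(t))\in W^s(p^+_{a,b}),\qquad(t,\,w(t)+g(t,a,b))\in W^u(p^+_{a,b}).
$$
In the coordinates $(x,\,y-w(x))$, the first arc lies in the horizontal axis and the second is the graph of $g$.
Since $g$ satisfies \eqref{cubic}, the point $r=(t_n,w(t_n))$, which is close to $(0,-2)$, is a cubic homoclinic tangency unfolding generically.
\end{proof}

\subsection{The type of the tangency}

The following lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
For all large $n$, the tangency $r$ has type I if $j=5$ and type II if $j=3$.
\end{lemma}

\begin{proof}
We evaluate everything at $z_n$, and write $\varphi=\varphi_{a_n,b_n}$ and $p=p^+_{a_n,b_n}$.
As $n\to\infty$, we have $\beta\to0$, $\kappa\to-1$, $F_{ss}\to2$ and $\partial_\kappa E_5\to6$.
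So the right hand side of \eqref{third} tends to $-12$.
Since $F_t>0$ and $\beta>0$, it follows that, for large $n$,
\begin{equation}\label{signs}
g_{ttt}<0,\qquad S_t=\kappa_n/\beta<0.
\end{equation}

The eigenvalues of $D\varphi(p)$ satisfy $0<\lambda<1<\gamma$, with eigenvectors $(1,\lambda)$ and $(1,\gamma)$.
As $\gamma>0$, the map $\varphi$ preserves each side of $W^s(p)$ and each branch of $W^u(p)\setminus\{p\}$.
Consider the cones $C^\pm=\{(v_1,v_2):|v_1|<\pm v_2\}$.
Near $p$, the cone $C^-$ points to one side of $W^s_{\mathrm{loc}}(p)$; call this the \emph{inner} side of $W^s(p)$.
At $(y_{k-1},y_k)$ with $k\neq0,n$, we have $|y_k|>0.6$ and $D\varphi(v_1,v_2)=(v_2,\,2y_kv_2-bv_1)$.
Hence, at this point,
\begin{equation}\label{cone}
D\varphi(C^\pm)\subset C^\pm\ \text{ if }c_k>0,\qquad D\varphi(C^\pm)\subset C^\mp\ \text{ if }c_k<0.
\end{equation}

By \eqref{cone}, all forward images of the vector $(0,1)$ at $r=(y_n,y_{n+1})$ lie in $C^-$.
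Thus the inner side at $r$ is $\{y>w(x)\}$.

The set $p+C^+$ is forward invariant, because
$$
\varphi(p+v)-p=\bigl(v_2,\,(2y^++v_2)v_2-bv_1\bigr).
$$
It therefore contains the whole branch of $W^u(p)$ leaving $p$ in the direction $(1,\gamma)$, and it does not contain $r$.
So the arc $\alpha$ from $p$ to $r$ leaves $p$ in the direction $-(1,\gamma)\in C^-$, on the inner side.

Orient the branch containing $\alpha$ away from $p$.
Its tangent vector at $(y_{k-1},y_k)$ lies in $C^-$ when $k$ is negative and $|k|$ is large.
If $j=5$, exactly two of the $c_k$ with $k<0$ are negative, so by \eqref{cone} the tangent vector at $(y_{-1},y_0)$ lies in $C^-$ as well.
Thus $s$ decreases along the branch there, and $t$ increases along it at $r$, by \eqref{signs}.
The arc $\alpha$ then reaches $r$ through values $t<t_n$, where $g>0$ by \eqref{signs}.
This is the inner side, so $r$ has type I.
If $j=3$, exactly one of the $c_k$ with $k<0$ is negative.
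Then $\alpha$ reaches $r$ through values $t>t_n$, where $g<0$, and $r$ has type II.
\end{proof}

\end{document}
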